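\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Morse index and topology of extremal domains]{Morse index, total curvature and topology of extremal domains for the first Dirichlet eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in a closed Riemannian manifold of dimension $3\le n\le 6$, the Morse index of an extremal domain $\Omega$ is comparable to $\lambda_1(\Omega)^{n/2}\vol(\Omega)+\int_{\partial\Omega}|A|^{n-1}$, up to additive and multiplicative constants that depend only on the manifold. The lower bound for the index also holds on surfaces. It follows that the Betti numbers of $\Omega$ and of its boundary grow at most linearly with the index. No hypothesis is made on the ambient curvature, the volume, the eigenvalue or the area of the boundary. For $2\le n\le6$ we also show that stable extremal domains of small volume are nearly round balls.
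\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\ge2$. A \emph{domain} will be a connected open set $\Omega\subset M$ with smooth nonempty boundary, and $\lambda_1(\Omega)$ will denote its first Dirichlet eigenvalue. The critical points of $\lambda_1$ under a volume constraint are called \emph{extremal domains}. By Hadamard's formula \cite{EI}, they are the domains on which one can solve
\begin{equation}\label{oep}
\left\{
\begin{array}{rl}
\Delta u+\lambda u=0,\quad u>0 & \text{in }\Omega,\\
u=0,\quad |\nabla u|=1 & \text{on }\partial\Omega,
\end{array}
\right.
\end{equation}
and then $\lambda=\lambda_1(\Omega)$.

In Euclidean space, hyperbolic space and the hemisphere, the only bounded solutions are balls, by the theorems of Serrin \cite{Serrin} and of Kumaresan and Prajapat \cite{KP}. Closed manifolds contain many more. Pacard and Sicbaldi \cite{PS} constructed examples of small volume, and Lamboley and Sicbaldi \cite{LS} produced minimizers of every volume, which are smooth in low dimensions. Even in the round $\mathbb S^2$, Hines, Kolesar and McGrath \cite{HKM} found extremal domains with arbitrarily many boundary components.

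Cavalcante and Nunes \cite{CN} computed the second variation of $\lambda_1$ and defined the Morse index $\Ind(\Omega)$ of an extremal domain. They proved that the stable extremal domains of $\mathbb S^2$, that is, those of index zero, are geodesic disks. Kitano \cite{Kitano} recently extended this to every $\mathbb S^n$. For general metrics, Cavalcante and Nunes bounded the genus and the number of boundary components of a stable extremal domain in a surface, provided that the domain has nonnegative total Gauss curvature or small area. Their argument uses conformal maps, and is confined to dimension two.

The corresponding question for minimal hypersurfaces has a long history. Schoen, Marques and Neves conjectured that, under positive Ricci curvature, the index bounds the first Betti number linearly; see \cite{ACS}. Song \cite{Song} proved a linear bound for all Betti numbers in ambient dimension at most seven, with a constant that depends on an upper bound for the area. Some hypothesis is necessary, since there are closed three-manifolds containing stable minimal surfaces of unbounded genus; see \cite{CKM}.

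In this paper we show that for extremal domains no such hypothesis is needed. In fact the index can be computed, up to constants, from the geometry of the domain. We write $A$ and $H$ for the second fundamental form and the mean curvature of $\partial\Omega$ with respect to the outward normal, and $H^-=\max(-H,0)$.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $(M,g)$, such that every extremal domain $\Omega\subset M$ has the following properties.
\begin{enumerate}
\item If $2\le n\le6$, then
\[
\lambda_1(\Omega)^{n/2}\vol(\Omega)+\int_{\partial\Omega}|A|^{n-1}\le C\big(1+\Ind(\Omega)\big).
\]
\item If $n\ge3$, then
\[
\Ind(\Omega)\le C\Big(1+\lambda_1(\Omega)^{n/2}\vol(\Omega)+\int_{\partial\Omega}(H^-)^{n-1}\Big).
\]
\end{enumerate}
\end{theorem}

The main assertion is (1). Assertion (2) shows that it is optimal, up to the value of $C$, on every extremal domain in dimensions $3\le n\le6$.

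For a space $X$, let $b(X)$ be the sum of its Betti numbers over any fixed field.

\begin{theorem}\label{topbound}
Let $2\le n\le 6$. There is a constant $C$, depending only on $(M,g)$, such that every extremal domain $\Omega\subset M$ satisfies
\[
b(\Omega)+b(\partial\Omega)\le C\big(1+\Ind(\Omega)\big).
\]
\end{theorem}

In particular, the stable extremal domains of $M$, among them the smooth minimizers of $\lambda_1$ of all volumes, have uniformly bounded Betti numbers. Our constant is not explicit, so Theorem \ref{topbound} does not recover the numerical bounds of \cite{CN}. For small volumes, however, we can give the complete answer. On surfaces, the bounds of \cite{CN} allow in this case genus up to two and up to five boundary components.

\begin{theorem}\label{smallvol}
Let $2\le n\le6$. There is $v_0>0$, depending only on $(M,g)$, such that every stable extremal domain $\Omega\subset M$ with $\vol(\Omega)<v_0$ is diffeomorphic to a ball. As the volume tends to zero, these domains, with the metric $\lambda_1(\Omega)g$, converge smoothly to the Euclidean ball whose first eigenvalue is $1$.
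\end{theorem}

The restriction $n\le6$ comes from the classification of stable solutions of the Bernoulli problem, quoted in Theorem \ref{liouville}. For $n=4,5,6$ this classification is contained in recent preprints. It fails for $n\geq 7$ because of the cone of De Silva and Jerison \cite{DSJ}, and we do not know whether Theorem \ref{topbound} holds in those dimensions.

The core of the paper is a scale-invariant estimate: if $\Omega$ is stable in a metric annulus, then the part of the left-hand side of (1) carried by a slightly smaller annulus is bounded, \emph{whatever the two radii}. A decomposition theorem of Grigor'yan, Netrusov and Yau \cite{GNY} then converts total curvature into disjoint unstable annuli. Area bounds need not be assumed because $\nabla u$ is a bounded vector field that is normal to $\partial\Omega$ and has controlled divergence.

Finally, several of our tools have clear precedents. Decompositions into annuli were used to bound indices from below in \cite{GNY}, and the idea of controlling topology through stable balls and annuli is central in \cite{Song}. The passage from a Liouville theorem to curvature estimates follows \cite{KW,CFFS}. Section \ref{large} is a counterpart of the compactness theorem of Eichmair and Koerber \cite{EK} for the torsion problem. For entire solutions of the Euclidean Bernoulli problem, the Morse index was studied in \cite{BK}, and its relation to total mean curvature is the subject of \cite{TM}. Assertion (2) is an application of the Cwikel--Lieb--Rozenblum inequality, and we claim no novelty for that method.

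\section{Basic definitions and gradient estimates}\label{basic}

Let $\Omega\subset M$ be an extremal domain. We write $\Sigma=\partial\Omega$ and $\lambda=\lambda_1(\Omega)$, and we let $u$ be the solution of \eqref{oep}, extended by zero. Let $\nu$ be the outward unit normal, so that $H=\dive_\Sigma\nu$. On $\Sigma$ we have
\begin{equation}\label{bdry}
\nabla u=-\nu,\qquad \nabla^2u|_{T\Sigma}=-A,\qquad \partial_\nu|\nabla u|^2=-2H .
\end{equation}
In particular $|A|\le|\nabla^2u|$. The letters $C$ and $c$ denote positive constants that depend only on $(M,g)$, and $B_r(x)$ is an open geodesic ball.

Consider the quadratic form
\[
Q(v)=\int_\Omega\big(|\nabla v|^2-\lambda v^2\big)+\int_\Sigma Hv^2,\qquad v\in H^1(\Omega).
\]
A function $f$ on $\Sigma$ with mean zero has an extension $\widehat f$ with $\Delta\widehat f+\lambda\widehat f=0$. By \cite[Section 3]{CN}, the second variation of $\lambda_1$ along a volume preserving deformation with normal speed $f$ is a fixed positive multiple of $Q(\widehat f)$. By definition, $\Ind(\Omega)$ is the index of $f\mapsto Q(\widehat f)$. If $v$ is any other extension of $f$, then $Q(v)=Q(\widehat f)+Q(v-\widehat f)\ge Q(\widehat f)$. Hence $\Ind(\Omega)$ is the index of $Q$ on the hyperplane $\{\int_\Sigma v=0\}$.

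\begin{definition}
An open set $U\subset M$ is \emph{stable} if $Q(v)\ge0$ for every Lipschitz function $v$ on $\overline\Omega$ whose support is contained in $U$. Otherwise it is \emph{unstable}.
\end{definition}

Functions with disjoint supports are $Q$-orthogonal, so
\begin{equation}\label{count}
\text{at most $\Ind(\Omega)+1$ pairwise disjoint open sets are unstable.}
\end{equation}

Fix $r_0\le1$ much smaller than the injectivity radius of $M$, and put
\[
\ell=\min\big(r_0,\lambda^{-1/2}\big),\qquad d_\Sigma=\operatorname{dist}(\cdot,\Sigma).
\]
To \emph{rescale at $x$ by $t$} means to replace $g$, $u$, $\lambda$ by $t^{-2}g$, $u/t$, $t^2\lambda$ and to use normal coordinates centered at $x$. This preserves \eqref{oep} and stability.

\begin{lemma}\label{gradient}
\begin{enumerate}
\item[(i)] In $\Omega$ we have $d_\Sigma\le C\ell$, $u\le Cd_\Sigma$, $|\nabla u|\le C$ and $|\nabla^2u|\le C/d_\Sigma$.
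\item[(ii)] For each $\varepsilon>0$ there is $\delta>0$, independent of $\Omega$, such that $|\nabla u|\le1+\varepsilon$ wherever $d_\Sigma\le\delta\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\in\Omega$, $d=d_\Sigma(x)$ and $\rho=\min(d,r_0)$. Since $B_\rho(x)\subset\Omega$, we have $\lambda\rho^2\le C$. As $d\le C\rho$, this gives $d\le C\ell$. Let $y\in\Sigma$ be a nearest point to $x$, and let $x'$ be the point at distance $\rho$ from $y$ on a minimizing segment from $x$. Harnack's inequality along the segment gives $u\ge c\,u(x)$ on $B_{\rho/2}(x')$. Since $u$ is superharmonic in $B_\rho(x')\subset\Omega$, Hopf's barrier gives $1=|\nabla u(y)|\ge c\,u(x)/\rho$. Thus $u\le Cd_\Sigma$, and the other bounds follow from interior estimates in $B_{\rho/2}(x)$.

(ii) Let $L(\delta)$ be the supremum of $|\nabla u(x)|$ over all extremal domains in $M$ and all points with $d_\Sigma(x)\le\delta\ell$. Suppose that $L=\lim_{\delta\to0}L(\delta)>1$. Choose domains $\Omega_k$ and points $x_k\in\Omega_k$ with $d_{\Sigma_k}(x_k)/\ell_k\to0$ and $|\nabla u_k(x_k)|\to L$, and rescale at $x_k$ by $d_{\Sigma_k}(x_k)$. On the unit ball $B$, a subsequence of $u_k$ converges uniformly, and smoothly in the interior, to a harmonic function $u_\infty\ge0$ with $|\nabla u_\infty|\le L=|\nabla u_\infty(0)|$. By the maximum principle $u_\infty$ is affine. We may choose $y_k\in\Sigma_k\cap\partial B$ converging to a point $y$, and then $u_\infty(x)=L(1-x\cdot y)$.

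By the Poisson formula and monotone convergence, there is a smooth function $\psi\ge0$ on $\partial B$, with $\psi<u_\infty$ on its support, whose harmonic extension has inward normal derivative greater than $1$ at $y$. Note that $\psi$ vanishes near $y$. For large $k$, the superharmonic function $u_k$ lies above the extension of $\psi$ that is harmonic for the rescaled metric. These extensions converge in $C^1(\overline B)$. Hence $|\nabla u_k(y_k)|>1$ for large $k$, a contradiction.
\end{proof}

Let $f\ge0$ be Lipschitz on $\overline\Omega$. The divergence theorem gives $\int_\Sigma f=-\int_\Omega\dive(f\nabla u)$. By Lemma \ref{gradient}, therefore,
\begin{equation}\label{trace}
\int_\Sigma f\le C\int_\Omega\big(|\nabla f|+\ell^{-1}f\big).
\end{equation}
Taking for $f$ a cutoff function or a constant, we obtain
\begin{equation}\label{areabound}
\area\big(\Sigma\cap B_r(x)\big)\le Cr^{n-1}\quad\text{for } r\le\ell,\qquad \area(\Sigma)\le C\ell^{-1}\vol(\Omega).
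\end{equation}

\section{Curvature estimates on stable balls and annuli}\label{curvature}

Let $U\subset\R^n$ be open. A continuous function $u:U\to[0,\infty)$ is a \emph{classical solution} of the Bernoulli problem in $U$ if the set $D=\{u>0\}$ has smooth boundary in $U$ and lies locally on one side of it, $u$ is harmonic in $D$ and smooth up to $\partial D\cap U$, and $|\nabla u|=1$ on $\partial D\cap U$. The solution is \emph{stable} if
\[
\int_D|\nabla v|^2+\int_{\partial D}Hv^2\ge0\qquad\text{for all }v\in C_c^\infty(U).
\]

\begin{theorem}\label{liouville}
Let $2\le n\le6$, and let $u$ be a stable classical solution in $U$ with $D$ connected. Then $u$ is affine on $D$ in each of the following cases:
\begin{enumerate}
\item[(i)] $U=\R^n$;
\item[(ii)] $U=\R^n\setminus\{0\}$ and $u$ is homogeneous of degree one.
\end{enumerate}
\end{theorem}

Case (i) is due to Chan, Fern\'andez-Real, Figalli and Serra \cite{CFFS} for $n=3$, to Fern\'andez-Real and Serra \cite{FRS} for $n=4$, and to Long and Zhou \cite{LZ} for $n=5,6$. For $n=2$ see \cite{KW}. Case (ii) is elementary for $n=2$, and is due to Caffarelli, Jerison and Kenig \cite{CJK} for $n=3$ and to Jerison and Savin \cite{JS} for $n=4$. For $n=5,6$ it comes from \cite{OA}, and is stated for stable cones in \cite[Theorem 3 and Remark 4]{FR}.

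We first describe limits of solutions of \eqref{oep}. Some care is needed, because two pieces of the boundary may touch in the limit.

\begin{lemma}\label{compactness}
Let $U\subset\R^n$ be open and connected. On open sets exhausting $U$, let $g_k$ be metrics converging smoothly to the Euclidean metric, and let $u_k$ solve \eqref{oep} for $g_k$ in smooth open sets $\Omega_k$, with $\lambda_k\to\lambda_\infty$. Assume that $|\nabla u_k|+|\nabla^2u_k|$ is bounded on $\Omega_k$, uniformly on compact subsets of $U$, and that all the $\partial\Omega_k$ meet a fixed compact subset of $U$.

Then, along a subsequence, $u_k\to u$ locally uniformly and $\partial\Omega_k$ converges locally in the Hausdorff sense to a set $\Gamma$. Away from $\Gamma$, the sets $\Omega_k$ converge to $\{u>0\}$ and $u_k\to u$ smoothly. Near each point of $\Gamma$, the set $\Omega_k$ consists of one or two regions, each bounded by a graph. These graphs, and the restrictions of $u_k$ to the regions, converge smoothly. If two limit graphs pass through the point, they have opposite outward normals there.
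\end{lemma}

We call the limit graphs \emph{sheets}.

\begin{proof}
By \eqref{bdry}, around each of its points in a compact set, $\partial\Omega_k$ contains a graph over a disk of fixed radius. If $|\nabla^2u_k|\le K$, then along an inward normal geodesic we have
\begin{equation}\label{collar}
u_k\ge t-Kt^2/2
\end{equation}
until the geodesic meets the boundary again. Thus each graph has, on its inner side, a collar of fixed width contained in $\Omega_k$. No graph can enter the collar of another. Hence two graphs that meet a very small ball have nearly opposite outward normals, and there cannot be three.

In each collar, the hodograph transform and Schauder estimates \cite{KN} bound all derivatives of the graph and of $u_k$. Interior estimates do the same away from $\Gamma$, and we can pass to the limit. Finally, a component of $U\setminus\Gamma$ that is covered by the $\Omega_k$ has a boundary point on $\Gamma$, so it meets a collar. By \eqref{collar} and the strong maximum principle, $u>0$ on that component.
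\end{proof}

\begin{lemma}\label{dichotomy}
In Lemma \ref{compactness}, assume also that $\lambda_\infty=0$, that $|\nabla u|\le1$, and that every relatively compact open subset of $U$ is stable for large $k$. Let $D$ be a component of $\{u>0\}$. Then either $u$ is affine on $D$, or $u\mathbf 1_D$ is a stable classical solution in $U$.
\end{lemma}

\begin{proof}
Suppose that $u$ is not affine on $D$. Since $\Delta|\nabla u|^2=2|\nabla^2u|^2$, the function $|\nabla u|^2$ is subharmonic and not constant in $D$. It attains its maximum $1$ on every sheet bounding $D$. By Hopf's lemma and \eqref{bdry}, $H<0$ on these sheets. At a point where two sheets touch, their inner sides are disjoint, so the sum of their mean curvatures is nonnegative. Therefore two sheets bounding $D$ never touch, and $u\mathbf 1_D$ is a classical solution.

Given $v\in C_c^\infty(U)$, restrict $v$ to the part of $\Omega_k$ that converges to $D$ near the support of $v$, and extend it by zero to the rest of $\Omega_k$. The stability inequality for this function passes to the limit.
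\end{proof}

We also need the following extension of Theorem \ref{liouville}.

\begin{proposition}\label{punctured}
Let $2\le n\le6$, and let $u$ be a stable classical solution in $\R^n\setminus\{0\}$ with $D=\{u>0\}$ connected. If $|\nabla u|\le1$ and $|x||\nabla^2u|$ is bounded on $D$, then $u$ is affine on $D$.
\end{proposition}

\begin{proof}
See Appendix \ref{appendix}.
\end{proof}

We now return to an extremal domain $\Omega\subset M$.

\begin{proposition}\label{ball}
Let $2\le n\le6$, $x\in\overline\Omega$ and $r\le\ell$. If $B_r(x)$ is stable, then $|\nabla^2u|(x)\le C/r$. If in addition $x\in\Sigma$, then
\begin{equation}\label{nondeg}
\int_{\Omega\cap B_r(x)}|\nabla u|^2\ge c\,r^n .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $r_k|\nabla^2u_k|(x_k)\to\infty$ for a sequence of counterexamples. Let $z_k$ maximize $(r_k-d(z,x_k))|\nabla^2u_k|(z)$ on $\overline{\Omega}_k\cap\overline{B}_{r_k}(x_k)$, and rescale at $z_k$ by $t_k=|\nabla^2u_k|(z_k)^{-1}$. Then $t_k/\ell_k\to0$. After rescaling, $|\nabla^2u_k|(0)=1$, and $|\nabla^2u_k|\le2$ on stable balls that exhaust $\R^n$. By Lemma \ref{gradient}(i), the distance from $0$ to $\Sigma_k$ is bounded, so Lemma \ref{compactness} applies with $\lambda_\infty=0$. The limit satisfies $|\nabla u|\le1$ by Lemma \ref{gradient}(ii), and it is not affine on some component of its positivity set. This contradicts Lemma \ref{dichotomy} and Theorem \ref{liouville}(i).

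The estimate just proved gives $|\nabla^2u|\le C/r$ on $\overline\Omega\cap B_{r/2}(x)$. If $x\in\Sigma$, then by \eqref{collar} there is a collar of size $cr$ at $x$ in which $|\nabla u|\ge1/2$. This proves \eqref{nondeg}.
\end{proof}

On a stable annulus of radii $r<R$, Proposition \ref{ball} and \eqref{areabound} bound the total curvature only by $C\log(R/r)$. The next estimate removes the logarithm.

\begin{proposition}\label{neck}
Let $2\le n\le6$ and $0\le r<R\le\ell$, and suppose that $\{r<d(o,\cdot)<R\}$ is stable. If $x\in\overline\Omega\setminus\{o\}$ and $\rho=d(o,x)\in[2r,R/2]$, then
\[
\rho\,|\nabla^2u|(x)\le C\,\omega(\rho),\qquad\text{where}\quad\omega(\rho)=\Big(\frac\rho R\Big)^{1/2}+\Big(\frac r\rho\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
The case $r=0$ follows from the case $r>0$ by taking a limit. Since $B_{\rho/2}(x)$ is stable, Proposition \ref{ball} gives
\begin{equation}\label{rough}
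\rho\,|\nabla^2u|(x)\le C.
\end{equation}
Suppose that, along a sequence, the maximum $\theta_k$ of $\rho|\nabla^2u_k|/\omega_k(\rho)$ over the points under consideration tends to infinity. Let it be attained at $x_k$, and put $t_k=d(o_k,x_k)$ and $\varepsilon_k=\theta_k\omega_k(t_k)$. By \eqref{rough}, $\varepsilon_k$ is bounded, so $\omega_k(t_k)\to0$. Thus $t_k/R_k\to0$ and $r_k/t_k\to0$. Since $\varepsilon_k\ge\theta_k(t_k/\ell_k)^{1/2}$, we also have
\begin{equation}\label{errors}
t_k\le t_k/\ell_k=o(\varepsilon_k).
\end{equation}

Rescale at $o_k$ by $t_k$. The annuli now exhaust $U=\R^n\setminus\{0\}$, and we may assume that $x_k\to x_\infty$, with $|x_\infty|=1$. Since $\omega_k(\tau t_k)\le\max(\tau^{1/2},\tau^{-1/2})\,\omega_k(t_k)$, we have
\begin{equation}\label{weighted}
|\nabla^2u_k|(x_k)=\varepsilon_k,\qquad |\nabla^2u_k|(x)\le\varepsilon_k\max\big(|x|^{-1/2},|x|^{-3/2}\big).
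\end{equation}

\smallskip
\emph{Step 1: the limit domain.} Pass to a subsequence. If $\Sigma_k$ leaves every compact subset of $U$, then $\Omega_k$ exhausts $U$, and we put $D=U$.

Otherwise Lemma \ref{compactness} applies. The limit satisfies $|\nabla u|\le1$ by Lemma \ref{gradient}(ii), and $|x||\nabla^2u|\le C$ by \eqref{rough}. By Lemma \ref{dichotomy} and Proposition \ref{punctured}, it is affine on each component of its positivity set. Hence $\varepsilon_k\to0$. Moreover, the part of $\Omega_k$ whose closure contains $x_k$ converges smoothly to a set $D$ that is the intersection of $U$ with a half-space. On this part $\nabla u_k\to e$, where $e$ is the inward unit normal of the half-space. From now on we work only on this part.

\smallskip
\emph{Step 2: linearization.} Let $\partial$ denote coordinate derivatives. Put $a_k=\partial u_k(x_k)$ and
\[
w_k(x)=\frac{u_k(x)-u_k(x_k)-a_k\cdot(x-x_k)}{\varepsilon_k}.
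\]
On compact sets, the rescaled metric differs from the Euclidean one by $O(t_k^2)$ in every $C^m$ norm. By Lemma \ref{gradient}(i), the rescaled term $\lambda u$ is $O(t_k/\ell_k)$ in $C^1$. By \eqref{errors} and \eqref{weighted}, the functions $w_k$ are therefore locally bounded in $C^2$, and their Euclidean Laplacians tend to zero locally in $C^{\alpha}$, for $0<\alpha<1$.

In the half-space case, the condition $|\nabla u_k|=1$ reads
\[
(a_k+\partial u_k)\cdot\partial w_k=\frac{1-|a_k|^2}{\varepsilon_k}+o(1)\qquad\text{on }\Sigma_k,
\]
where the error tends to zero locally in $C^{1,\alpha}$. The first term on the right is a constant, and it is bounded because the left side is. The field $a_k+\partial u_k$ converges smoothly to $2e$, so this is a uniformly oblique boundary condition.

In both cases, Schauder estimates show that a subsequence of $w_k$ converges in $C^2$, locally in $U$ and up to the boundary, to a harmonic function $w$ on $D$ with
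\begin{equation}\label{wbound}
|\partial^2w|(x_\infty)=1,\qquad|\partial^2w|(x)\le\max\big(|x|^{-1/2},|x|^{-3/2}\big).
\end{equation}
In the half-space case, $\partial_ew$ is constant on $\partial D\cap U$.

\smallskip
\emph{Step 3: the contradiction.} In the half-space case, subtract a multiple of $x\cdot e$ so that $\partial_ew=0$ on the boundary, and extend $w$ by even reflection. In both cases we obtain a harmonic function on $\R^n$ minus at most two points. By \eqref{wbound}, its gradient grows at most like the power $-1/2$ of the distance to these points. It is therefore bounded near them, and the singularities are removable. By \eqref{wbound} again, its Hessian tends to zero at infinity. Hence the Hessian vanishes identically, contradicting $|\partial^2w|(x_\infty)=1$.
\end{proof}

\section{Instability of large balls}\label{large}

In this section we show that an extremal domain cannot be stable at scales much larger than $\lambda^{-1/2}$. The test function is built from Payne's function
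\[
P=\big(|\nabla u|^2+\lambda u^2\big)^{1/2},
\]
which is smooth and positive on $\overline\Omega$. By Lemma \ref{gradient}(i), $P\le C$ whenever $\ell=\lambda^{-1/2}$. Fix $\kappa\ge0$ with $\Ric\ge-\kappa g$.

\begin{lemma}\label{payne}
For every Lipschitz function $\phi$ on $\overline\Omega$,
\[
Q(P\phi)\le\int_\Omega P^2\Big(|\nabla\phi|^2-\Big(\frac\lambda n-\kappa\Big)\phi^2\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{bdry}, $\partial_\nu P+HP=0$ on $\Sigma$. Integration by parts gives
\[
Q(P\phi)=\int_\Omega\Big(P^2|\nabla\phi|^2-\phi^2P(\Delta P+\lambda P)\Big).
\]
By Bochner's formula,
\[
P(\Delta P+\lambda P)=G+\Ric(\nabla u,\nabla u),\qquad G=|\nabla^2u|^2+\lambda|\nabla u|^2-|\nabla P|^2 .
\]
It suffices to prove that $G\ge\lambda P^2/n$.

Put $p=|\nabla u|$ and $q=\sqrt\lambda\,u$, and choose an orthonormal frame with $\nabla u=pe_1$. Then $PP_1=pu_{11}+q\sqrt\lambda\,p$, and $PP_i=pu_{1i}$ for $i\ge2$. Hence $P_i^2\le u_{1i}^2$ for $i\ge2$, while
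\[
u_{11}^2+\lambda p^2-P_1^2=\frac{(qu_{11}-\sqrt\lambda\,p^2)^2}{P^2}.
\]
Let $T=\sum_{i\ge2}u_{ii}$. The equation gives $u_{11}=-\sqrt\lambda\,q-T$, so $qu_{11}-\sqrt\lambda\,p^2=-\sqrt\lambda P^2-qT$. Therefore
\[
G\ge\Big(\sqrt\lambda P+\frac{qT}P\Big)^2+\frac{T^2}{n-1}.
\]
By the Cauchy--Schwarz inequality, $\lambda P^2\le\big(1+(n-1)q^2/P^2\big)G\le nG$.
\end{proof}

\begin{proposition}\label{unstable}
Let $2\le n\le6$. There is $K\ge1$, depending only on $(M,g)$, such that $B_{K\ell}(x)$ is unstable whenever $x\in\overline\Omega$ and $K\ell<\diam M$.
\end{proposition}

\begin{proof}
If $K$ is large, the condition $K\ell<\diam M$ forces $\ell=\lambda^{-1/2}$ and $\lambda\ge2n\kappa$. Suppose that $B_{K\ell}(x)$ is stable. By Lemma \ref{payne},
\begin{equation}\label{poincare}
\int_\Omega P^2\phi^2\le2n\ell^2\int_\Omega P^2|\nabla\phi|^2
\end{equation}
for every $\phi$ supported in this ball. Put $\beta=(16n)^{-1/2}$ and take
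\[
\phi=\big(e^{-\beta d(x,\cdot)/\ell}-e^{-\beta K/2}\big)_+ .
\]
On its support, $\ell^2|\nabla\phi|^2\le2\beta^2(\phi^2+e^{-\beta K})$. Since $P\le C$, inequality \eqref{poincare} gives
\[
\int_\Omega P^2\phi^2\le Ce^{-\beta K}K^n\ell^n .
\]
On the other hand, by Lemma \ref{gradient}(i) there is $y\in\Sigma$ with $d(x,y)\le C\ell$. For large $K$, the ball $B_\ell(y)$ is stable and $\phi\ge c$ on it. By \eqref{nondeg}, $\int_\Omega P^2\phi^2\ge c\,\ell^n$. The constants do not depend on $K$, so the two bounds are incompatible when $K$ is large.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The lower bound for the index}
Let $2\le n\le6$. Define a finite measure on $M$ by
\[
\mu(E)=\ell^{-n}\vol(\Omega\cap E)+\int_{\Sigma\cap E}|A|^{n-1}.
\]
It is nonzero and has no atoms. An \emph{annulus} is a set $E=\{r\le d(o,\cdot)<R\}$ with $0\le r<R<\infty$. For such a set we write
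\[
E^*=\{r/2<d(o,\cdot)<2R\}.
\]

\begin{proposition}\label{key}
If $E$ is an annulus and $E^*$ is stable, then $\mu(E)\le C$.
\end{proposition}

\begin{proof}
Let $x\in E\cap\overline\Omega$ with $\rho=d(o,x)>0$. The ball $B_{\rho/2}(x)$ lies in $E^*$ and is therefore stable. By Proposition \ref{unstable}, $\rho<2K\ell$. Thus $E\cap\overline\Omega\subset B_{2K\ell}(o)$, and the volume term in $\mu(E)$ is bounded.

The ball $B_{2K\ell}(o)$ is covered by a bounded number of balls of radius $\ell$. By \eqref{areabound}, $\area(\Sigma\cap E)\le C\ell^{n-1}$. At points of $\Sigma\cap E$ with $\rho\ge\ell/2$, Proposition \ref{ball} gives $|A|\le C/\ell$. These points contribute a bounded amount to $\mu(E)$.

At the remaining points we have $r\le\rho\le R'/2$, where $R'=\min(2R,\ell)$. Proposition \ref{neck}, applied with the radii $r/2$ and $R'$, gives
\[
|A|\le\frac C\rho\Big(\Big(\frac\rho{R'}\Big)^{1/2}+\Big(\frac r\rho\Big)^{1/2}\Big).
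\]
By \eqref{areabound}, those with $t/2<\rho\le t$ contribute at most
\[
C\Big(\Big(\frac t{R'}\Big)^{(n-1)/2}+\Big(\frac rt\Big)^{(n-1)/2}\Big).
\]
We sum over the values $t=2^{-j}R'$, $j\ge1$, that satisfy $t\ge r$. Both series are geometric, and their sums are bounded independently of $r$ and $R'$.
\end{proof}

We now apply the theorem of Grigor'yan, Netrusov and Yau \cite[Theorem 1.1]{GNY}, in the following form.

\emph{Let $X$ be a compact metric space in which every ball is covered by $N$ balls of half the radius, and let $\mu$ be a finite nonzero Borel measure on $X$ without atoms. For every integer $k\ge1$ there are annuli $E_1,\dots,E_k$ such that the sets $E_i^*$ are pairwise disjoint and $\mu(E_i)\ge c(N)\,\mu(X)/k$ for all $i$.}

Take $X=M$ and $k=\Ind(\Omega)+2$. By \eqref{count}, at least one of the sets $E_i^*$ is stable. Proposition \ref{key} gives $c\,\mu(M)/k\le C$, that is,
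\begin{equation}\label{lower}
\ell^{-n}\vol(\Omega)+\int_\Sigma|A|^{n-1}\le C\big(1+\Ind(\Omega)\big).
\end{equation}
Since $\ell^{-n}\ge\lambda^{n/2}$, this proves assertion (1).

\subsection{The upper bound for the index}
Let $n\ge3$, and put
\[
\mathcal D(v)=\int_\Omega\big(|\nabla v|^2+\ell^{-2}v^2\big),\qquad s=\frac{2n}{n-2},\qquad s'=\frac{2(n-1)}{n-2}.
\]
Let $f\ge0$ be Lipschitz on $\overline\Omega$. The Sobolev inequality in $BV(M)$, applied to $f\mathbf 1_\Omega$ and combined with \eqref{trace}, gives
\[
\|f\|_{L^{n/(n-1)}(\Omega)}+\int_\Sigma f\le C\int_\Omega\big(|\nabla f|+\ell^{-1}f\big).
\]
For $f=|v|^{s'}$, the right-hand side is at most $C\|v\|_{L^s(\Omega)}^{s'-1}\mathcal D(v)^{1/2}$, because $2(s'-1)=s$. Hence
\begin{equation}\label{sobolev}
\|v\|^2_{L^s(\Omega)}+\|v\|^2_{L^{s'}(\Sigma)}\le C\,\mathcal D(v),
\end{equation}
with a constant independent of $\Omega$.

We use the Cwikel--Lieb--Rozenblum inequality in the form given by Levin and Solomyak \cite{LeS}, after Li and Yau \cite{LY}; see also \cite{FLS}.

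\emph{Let $\mathcal E$ be a Dirichlet form on a finite measure space, with $\|f\|_{L^q}^2\le S\,\mathcal E(f)$ for some $q>2$. For bounded $V\ge0$, the index of the form $\mathcal E(f)-\int Vf^2$ is at most $C(q,S)\int V^{q/(q-2)}$.}

The form $\mathcal D$ is a Dirichlet form on $L^2(\Omega)$. Likewise
\[
\mathcal D_\Sigma(f)=\min\{\mathcal D(v):v|_\Sigma=f\}
\]
is a Dirichlet form on $L^2(\Sigma)$, since truncation does not increase $\mathcal D$. As $\lambda\le\ell^{-2}$,
\[
Q(v)\ge\Big[\frac12\mathcal D(v)-2\ell^{-2}\int_\Omega v^2\Big]+\Big[\frac12\mathcal D_\Sigma(v|_\Sigma)-\int_\Sigma H^-v^2\Big].
\]
By \eqref{sobolev}, the first bracket has index at most $C\ell^{-n}\vol(\Omega)$, and the second has index at most $C\int_\Sigma(H^-)^{n-1}$. The index of a sum of forms is at most the sum of their indices. Finally, $\ell^{-n}\vol(\Omega)\le r_0^{-n}\vol(M)+\lambda^{n/2}\vol(\Omega)$. This proves assertion (2). \qed

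\section{Proof of Theorem \ref{topbound}}

Fix an isometric embedding of $M$ in a Euclidean space. The second fundamental form of $\Sigma$ in that space has norm at most $|A|+C$. By the Chern--Lashof inequality \cite{CL}, the total absolute curvature of a closed submanifold of Euclidean space bounds the sum of its Betti numbers. Therefore
\[
b(\Sigma)\le C\int_\Sigma\big(1+|A|^{n-1}\big).
\]
By \eqref{areabound}, and since $\ell\le1$, we have $\area(\Sigma)\le C\ell^{-n}\vol(\Omega)$. Thus \eqref{lower} gives $b(\Sigma)\le C(1+\Ind(\Omega))$. The Mayer--Vietoris sequence of $M=\overline\Omega\cup(M\setminus\Omega)$ gives $b(\Omega)\le b(M)+b(\Sigma)$, and the theorem follows. \qed

\section{Proof of Theorem \ref{smallvol}}

Let $\Omega_k$ be stable extremal domains with $\vol(\Omega_k)\to0$. It suffices to prove the stated convergence along a subsequence. By the Sobolev inequality on $M$, $\lambda_1(\Omega_k)\to\infty$. We rescale by $\ell_k$, so that $\lambda=\ell=1$. By \eqref{count}, no two disjoint open sets are both unstable. Proposition \ref{unstable} then gives $\diam\Omega_k\le2K$.

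We claim that $|\nabla^2u_k|$ is uniformly bounded. Suppose that $|\nabla^2u_k|(x_k)\to\infty$ along a subsequence. By Proposition \ref{ball}, there are $r_k\to0$ such that $B_{r_k}(x_k)$ is unstable. Hence the complement of $\overline B_{r_k}(x_k)$ is stable. Since $\lambda_1(\Omega_k)=1$, there is a fixed $\delta\in(0,1)$ such that $\Omega_k\not\subset B_{2\delta}(x_k)$. A point $y_k\in\overline\Omega_k$ farthest from $x_k$ belongs to $\Sigma_k$, and $B_\delta(y_k)$ is stable. By \eqref{nondeg},
\[
\int_{\Omega_k\setminus B_\delta(x_k)}P_k^2\ge c .
\]
Let $\phi_k$ be a logarithmic cutoff that vanishes on $B_{2r_k}(x_k)$ and equals $1$ outside $B_\delta(x_k)$, so that $\int|\nabla\phi_k|^2\to0$. The functions $P_k$ are uniformly bounded, and the rescaled constant $\kappa$ tends to zero. Lemma \ref{payne} gives $Q(P_k\phi_k)<0$ for large $k$. This contradiction proves the claim.

By Lemma \ref{compactness}, a subsequence of $\overline\Omega_k$ converges smoothly to a compact connected manifold with boundary, immersed in $\R^n$. Its interior is embedded as a bounded open set $D$, and the limit $u$ solves \eqref{oep} in $D$ with $\lambda=1$. It remains to show that $D$ is a ball. If $\partial D$ is embedded, this is Serrin's theorem \cite{Serrin}. Since two sheets could touch, we check that his proof still applies.

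Fix a unit vector $e$. Let $R_s$ be the reflection in the plane $\{x\cdot e=s\}$, and put $D_s=D\cap\{x\cdot e>s\}$. Let $s_*$ be the infimum of those $t$ such that, for all $s\ge t$, we have $R_s(D_s)\subset D$ and $\nu\cdot e>0$ at every point of a sheet with $x\cdot e\ge s$. The function $w=u\circ R_{s_*}-u$ is nonnegative on $\partial D_{s_*}$, and $\lambda_1(D_{s_*})>\lambda_1(D)=1$. Hence $w\ge0$ in $D_{s_*}$.

No sheet has $\nu\cdot e<0$ at a point $x$ of the plane $\{x\cdot e=s_*\}$. Otherwise, for small $\tau>0$, the point $x\notin D$ would be the image under $R_{s_*+\tau}$ of $x+2\tau e\in D_{s_*+\tau}$. So one of the two usual events occurs at $s_*$: either a sheet meets the plane orthogonally, or $R_{s_*}$ maps a point of $\partial D\cap\{x\cdot e>s_*\}$ into $\partial D$. In both cases, the reflected piece of $D_{s_*}$ adjacent to the point lies on the inner side of a single sheet, and $u$ is smooth up to that sheet. Serrin's corner lemma in the first case, and Hopf's lemma in the second, show that $w$ vanishes on a component of $D_{s_*}$. As $D$ is connected, it is symmetric with respect to the plane and convex in the direction $e$. Since $e$ is arbitrary, $D$ is a ball. \qed

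\appendix
\section{Proof of Proposition \ref{punctured}}\label{appendix}

The function $u$ extends to a Lipschitz function on $\R^n$. Suppose that it is not affine on $D$. We will show that it is a classical solution near the origin. Since a point has zero capacity and $H$ is then locally bounded, $u$ will be stable in all of $\R^n$, contradicting Theorem \ref{liouville}(i).

Write $\Gamma=\partial D\setminus\{0\}$. Suppose first that $\Gamma$ does not accumulate at $0$. Then, in a punctured ball, $u$ is either zero or a bounded positive harmonic function. In the second case it extends to a positive harmonic function across $0$, so in both cases we are done. From now on we assume that $\Gamma$ accumulates at $0$. In particular $u(0)=0$.

\smallskip
\emph{Step 1: blow-up limits.} Weiss's function \cite{Weiss}
\[
W(r)=r^{-n}\int_{D\cap B_r}\big(|\nabla u|^2+1\big)-r^{-n-1}\int_{\partial B_r}u^2
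\]
is bounded and satisfies
\[
W'(r)=2r^{-n-2}\int_{\partial B_r}(x\cdot\nabla u-u)^2 .
\]
The usual derivation, by the Pohozaev identity and an integration by parts, is not affected by the origin: since $\nabla u$ is bounded, removing $B_\varepsilon$ produces errors of order $\varepsilon^n$. Consequently every limit $u_0$ of the functions $u(r_kx)/r_k$, with $r_k\to0$, is homogeneous of degree one.

If the sets $\Gamma/r_k$ leave every compact subset of $\R^n\setminus\{0\}$, then $u_0$ is harmonic and nonnegative with $u_0(0)=0$, so $u_0=0$. Otherwise Lemmas \ref{compactness} and \ref{dichotomy} apply along a subsequence, because $|x||\nabla^2u|$ is bounded. By Theorem \ref{liouville}(ii), $u_0$ is then linear with slope one on each component of its nonempty positivity set. Hence $u_0=(x\cdot e)_+$ or $u_0=|x\cdot e|$ for some unit vector $e$.

The blow-up limits form a connected subset of $C(\overline B_1)$, and the three types just found form disjoint compact subsets. So all limits have the same type. Choosing $r_k=|y_k|$ with $y_k\in\Gamma$, we see that this type is not zero.

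\smallskip
\emph{Step 2: regularity at the origin.} By Step 1 and Lemma \ref{compactness}, there is $j\in\{1,2\}$ such that, for all small $r$, the set $D\cap(B_{2r}\setminus \overline B_{r/2})$ consists of $j$ components, each smoothly close to a half annulus after rescaling. The components at neighboring scales match. Thus, for some $r_1>0$, the set $D\cap B_{r_1}$ has exactly $j$ components $D_i$, and every blow-up limit of $u_i=u\mathbf 1_{D_i}$ has the form $(x\cdot e)_+$.

Each $u_i$ is a viscosity solution of the Bernoulli problem in $B_{r_1}$. Indeed, it is classical away from $0$. If a smooth function $\varphi$ touches $u_i$ from below at $0$, then blowing up gives $|\nabla\varphi(0)|\le1$. If $\varphi_+$ touches it from above, then blowing up gives $|\nabla\varphi(0)|\ge1$. Moreover, given $\varepsilon>0$, for small $r$ and a suitable unit vector $e$ we have
\[
(x\cdot e-\varepsilon)_+\le u_i(rx)/r\le(x\cdot e+\varepsilon)_+\qquad\text{in }B_1 .
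\]
By De Silva's theorem \cite[Theorem 1.1]{DS}, a viscosity solution satisfying these inequalities with a small dimensional $\varepsilon$ has a $C^{1,\alpha}$ free boundary in $B_{1/2}$. By the higher regularity theory \cite{KN}, $\partial D_i$ is then smooth near $0$, and $u_i$ is smooth up to it.

Since $u$ is analytic and not affine on the connected set $D$, it is not affine on any $D_i$. As in Lemma \ref{dichotomy}, Hopf's lemma gives $H<0$ at the origin on each $\partial D_i$. Two disjoint smooth domains with a common boundary point cannot both have negative mean curvature there. Hence $j=1$, and $u$ is a classical solution near the origin. \qed

\end{document}
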